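\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\tw}[1]{\langle #1\rangle}
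\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title[The kernel of $R\to\bT$ with squarefree level]{The kernel of the Eisenstein map $R\to\bT$\\ with squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $N$ a squarefree number. We determine the kernel of the map from the unramified-or-Steinberg pseudodeformation ring onto the $p$-adic Eisenstein Hecke algebra of weight $2$ and level $\Gamma_0(N)$. There is no condition on $p$, on $N$, or on the Atkin--Lehner signs. If $p\mid N$, the kernel is $(\Z/N)^\times\otimes\Z_p/24$. If $p\nmid N$, it is built from $(\Z/N)^\times\otimes\Z_p/12$ and a group coming from the elliptic points of $X_0(N)$. This gives a necessary and sufficient condition for $R=\bT$ at the primes $2$ and $3$.
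\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wake and Wang-Erickson \cite{WWE} extended Mazur's theory of the Eisenstein ideal \cite{Ma} to squarefree level by comparing the Eisenstein Hecke algebra with a pseudodeformation ring. We compute the exact difference between these two rings, for all primes and all squarefree levels.

\subsection{Earlier results}
For $p\ge5$, a squarefree level $N$, and a system $\epsilon$ of Atkin--Lehner signs, the paper \cite{WWE} constructs a surjection $R_N^\epsilon\to\bT_N^\epsilon$. Its main theorems rest on showing that this map is bijective in two situations: when exactly one sign is $-1$, and when $N$ has two prime factors, both signs are $-1$, and certain $p$th power residue symbols are non-trivial. Hsu, Wake, and Wang-Erickson \cite{HWWE} treated some non-Gorenstein algebras of rank $3$, and conjectured that the map is always bijective for $p\ge5$.

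Hsu, Pozzi, and Wang-Erickson \cite[Conj.~1.2.1]{HPWE}, again for $p\ge5$, conjecture that in weights $w$ divisible by $p-1$ the Hasse invariant produces a kernel $(\Z/N)^\times\otimes\Z/p^{1+v_p(w)}$. In weight $2$ this phenomenon can occur only for $p=2,3$. At these two primes, Calegari and Emerton \cite{CE} proved an $R=\bT$ theorem at prime level, using a rigidified deformation problem that is special to prime level. The general modularity theorems of Skinner--Wiles \cite{SW} and Dotto--Thorne \cite{DT} concern representations in characteristic zero, so they do not see torsion in $R$.

\subsection{Setup}
Let $p$ be any prime and $N$ any squarefree number. Let $M$ be the prime-to-$p$ part of $N$, and let $k$ be the number of its prime factors. The letter $\ell$ always denotes one of these factors. Let $W\cong(\Z/2)^k$ be the group generated by the Atkin--Lehner involutions $w_\ell$, and put $\cO=\Z_p[W]$.

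Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Mp\infty$. Write $\kappa$ for the $p$-adic cyclotomic character and $\omega$ for its reduction. Fix decomposition and inertia groups $G_v\supset I_v$, Frobenius elements $\sigma_\ell\in G_\ell$, and elements $\gamma_\ell\in I_\ell$ generating the maximal pro-$p$ quotient.

\subsubsection{Hecke algebras}
Consider the algebra generated by $T_q$ for $q\nmid Mp$, by $U_p$, and by the $w_\ell$, acting on $M_2(\Gamma_0(Mp))$. Let $\bT_{Mp}$ be its completion at the ideal $(p,\,T_q-q-1,\,U_p-1)$, and let $\bT^0_{Mp}$ be the cuspidal quotient. The Eisenstein quotient is $\cO$, so $\bT_{Mp}\subset\cO\times\bT^0_{Mp}$.

Let $\bT^0_M$ be the quotient of $\bT^0_{Mp}$ acting on $p$-old forms, and let $\bT_M$ be the image of $\bT_{Mp}$ in $\cO\times\bT^0_M$. Thus $\bT_M$ is the Eisenstein Hecke algebra of level $M$, with the non-holomorphic series $E_2$ included.

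\subsubsection{Pseudodeformation rings}
\begin{defn}\label{defn:adm}
Let $A$ be a local $\cO$-algebra of finite cardinality. A continuous representation $\rho:G\to\GL_2(A)$ is \emph{admissible} if
\begin{enumerate}
\item $\det\rho=\kappa$, and the residual semisimplification is $\omega\oplus1$;
\item $\rho|_{G_p}$ is upper triangular, and its lower right entry is unramified;
\item for each $\ell$, the matrix $n_\ell=\rho(\gamma_\ell)-1$ has trace $0$, and $n_\ell(\rho(\sigma_\ell)+w_\ell)=0$.
\end{enumerate}
Let $\alpha\in A$ be the value on Frobenius of the unramified character in (2). Let $\nu\in A$ be the image of the extension class of $\rho|_{I_p}$ under the valuation map $H^1(I_p,A(1))=(\Q_p^{\mathrm{nr}})^\times\otimes A\to A$.
\end{defn}

Let $R_{Mp}$ be the closed $\cO$-subalgebra of $\prod_{(A,\rho)}A$ generated by the traces $\tr\rho(g)$ and by $\alpha$. The elements $\nu\cdot\rho(g)_{21}$ lie in $R_{Mp}$ (see \S\ref{subsec:notation}). Let $\fn$ be the ideal they generate, and put $R_M=R_{Mp}/\fn$. Galois representations of eigenforms give a surjection $R_N\to\bT_N$. We study
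\[
\fk_N=\ker(R_N\to\bT_N).
\]

For odd $p$, both rings decompose according to the signs $w_\ell=\epsilon_\ell$. The factors are the rings $R_N^\epsilon$ and $\bT_N^\epsilon$ of \cite{WWE}, whose definitions also make sense for $p=3$ (Lemma \ref{lem:compare}). Here level $Mp$ corresponds to $\epsilon_p=-1$, and level $M$ corresponds to $p\nmid N$ or $\epsilon_p=+1$. For $p=2$ both rings are local.

\subsection{Main results}
\begin{thm}\label{thm:main}
Let $p$ be a prime and $N$ a squarefree number.
\begin{enumerate}
\item If $p\mid N$, then $\fk_N\cong(\Z/N)^\times\otimes\Z_p/24$.
\item If $p\nmid N$, there is an exact sequence
\[
0\to(\Z/N)^\times\otimes\Z_p/12\to\fk_N\to(\Z/p)^{e}\to0.
\]
Here $e=2^{k-1}-1$ if $p\le3$, $N>1$, and every prime factor of $N$ is $1$ modulo $2p$. Otherwise $e=0$.
\end{enumerate}
In particular, $R_N$ is finite over $\Z_p$, and $\bT_N$ is its maximal torsion-free quotient.
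\end{thm}
\begin{proof}
Part (1) is Theorem \ref{thm:ord}. Part (2) follows from Propositions \ref{prop:elliptic} and \ref{prop:twelve}.
\end{proof}

For $p\ge5$ all these groups vanish, as conjectured in \cite{HWWE}. The substance of the theorem is at $2$ and $3$. The first term in (2) is what the formula of \cite{HPWE} gives when extrapolated to these primes. The last term is a further obstruction: the congruence condition says that $X_0(N)$ has elliptic points of order $p$.

\begin{cor}\label{cor:three}
Let $p=3$. The kernel of $R_N^\epsilon\to\bT_N^\epsilon$ has order $3$ in the following two cases, and is zero otherwise.
\begin{enumerate}
\item[(a)] Exactly one prime $\ell\mid M$ has $\epsilon_\ell\not\equiv\ell\pmod3$, and this prime is $1$ modulo $3$.
\item[(b)] Either $3\nmid N$ or $\epsilon_3=+1$, all primes $\ell\mid M$ are $1$ modulo $3$, and the number of them with $\epsilon_\ell=-1$ is even and positive.
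\end{enumerate}
For $p=2$, the map $R_N\to\bT_N$ is bijective if and only if $N\le2$.
\end{cor}
\begin{proof}
The action of $W$ on the pieces of $\fk_N$ is given by Theorem \ref{thm:ord}, Proposition \ref{prop:elliptic}, and Lemma \ref{lem:Phi}(2).
\end{proof}

\begin{rem}
For $p=2$ there is no ring $R$ in \cite{WWE}, and the theorem refers to the ring defined above. Other formulations could have different torsion. Also, for $p=2$ we do not determine the class of the extension in (2).
\end{rem}

\subsection{Method}
We study the scheme $X$ of admissible representations that are generated by their $G_p$-stable line. It is projective over $R_{Mp}$. We construct a self-dual complex supported on $X$ that has no higher cohomology. Comparing its duality with the Weil pairing shows that its cohomology is $\bT^0_{Mp}$. The kernel of $R_{Mp}\to\bT^0_{Mp}$ then comes from local cohomology along the complement of $X$, and is an ideal of minors that we compute. Finally we descend from $Mp$ to $M$ using the component group of $J_0(Mp)$. No modularity lifting theorem is used.

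Several ingredients have antecedents. The comparison of dualities under change of level is modeled on Wiles \cite{Wi}. The Gorenstein property of unipotent local deformation rings is due to B\"ockle--Khare--Manning \cite{BKM}. Dasgupta--Kakde--Silliman--Wang \cite{DKSW} introduced matrix invariants and Borel cohomology to handle residually equal characters in Ribet's method. Bounding the weights of local cohomology is a standard technique in geometric invariant theory; see \cite{HL}.

\subsection{Examples}
\begin{eg}
Let $p=3$. For $N=7$ and $\epsilon=-1$ there are no cusp forms, so $\bT_N^\epsilon=\Z_3$, while $R_N^\epsilon=\Z_3[a]/(a^2,3a)$. For $N=91$, the signs $(-1,1)$ and $(1,-1)$ fall under (a), and $(-1,-1)$ falls under (b). For $N=273$ and $\epsilon=(-1,-1,-1)$, we have $R_N^\epsilon=\bT_N^\epsilon$.
\end{eg}
\begin{eg}
Let $p=2$. Then $\fk_{17}\cong\Z/4$ and $\fk_{34}\cong\Z/8$, and $\fk_{65}$ has order $32$.
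\end{eg}

\subsection{Notation and conventions}\label{subsec:notation}
For a $2\times2$ matrix $x$, we write $c(x)=x_{21}$ and $\bar x=\tr x-x$. The matrix units are $E_{ij}$. Let $V$ be the standard module of rank $2$, let $L\subset V$ be the first coordinate line, and let $B\subset\SL_2$ be its stabilizer, a group scheme over $\Z_p$. The diagonal torus grades every $B$-module. We normalize so that the coordinate function $x_{21}$ has degree $1$ and $x_{12}$ has degree $-1$. For $j\in\frac12\Z$ put $D\tw j=D\otimes(V/L)^{\otimes2j}$. This twist lowers degrees by $j$.

Cocycles of $I_p$ are homomorphisms from the augmentation ideal of $\Z_p[[I_p]]$. By Yoneda's lemma, the valuation of a cocycle $I_p\to A(1)$ is its value on a fixed element $n_p$ of that ideal. Coboundaries have valuation $0$, so $\kappa(n_p)=0$. Hence $\rho(n_p)=\nu E_{12}$ for admissible $\rho$, and $\nu\cdot\rho(g)_{21}=\tr\rho(n_pg)$.

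\section{Modular forms and Jacobians}

In this section $J=J_0(Mp)$. From now on $\bT^0=\bT^0_{Mp}$.

\subsection{The Tate module}
Let $\cT=\cT_M$ be the direct summand of the $p$-adic Tate module of $J$ cut out by $\bT^0$. We recall some facts from \cite[Thm.~3.1]{DDT}. The module $\cT[1/p]$ is free of rank $2$ over the \'etale algebra $\bT^0[1/p]$. It is the sum of the absolutely irreducible representations $\rho_f$ of eigenforms $f$. These satisfy the conditions of Definition \ref{defn:adm} with $\alpha=U_p$. Moreover, $f$ is old at $\ell$ if and only if $\rho_f$ is unramified at $\ell$, and old at $p$ if and only if $\rho_f(n_p)=0$. The $\rho_f$, together with $\kappa\oplus1$ over $\cO$, define the map $R_N\to\bT_N$.

Let $\cT^\mult\subset\cT$ be the submodule where $I_p$ acts by $\kappa$, and put $\cT^\et=\cT/\cT^\mult$. Let $\langle\ ,\ \rangle$ be the Weil pairing twisted by $w_p$. It is perfect on $\cT$, it makes $\bT^0$ self-adjoint, and it puts $\cT^\mult$ and $\cT^\et$ in perfect duality.

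\subsection{Oldforms}\label{subsec:old}
Let $M'\mid M$, and let $W'\subset W$ be generated by the $w_\ell$ with $\ell\mid M/M'$. Put $\cT'=\cT_{M'}[W']$, an orthogonal sum of copies of $\cT_{M'}$. Let $\pi:X_0(Mp)\to X_0(M'p)$ be the natural map, and define
\[
\beta:\cT\to\cT',\quad\beta(x)=\sum_{w\in W'}\pi_*(wx)[w],\qquad\theta=\prod_{\ell\mid M/M'}(1+\ell+w_\ell\tr\sigma_\ell)\in\bT^0.
\]

\begin{lem}\label{lem:ihara}
We have $\beta(\cT^\mult)=\cT'^{\,\mult}$ and $\beta^*\beta=\theta$. Also, $\theta(f)\ne0$ for every eigenform $f$ coming from level $M'p$.
\end{lem}
\begin{proof}
It suffices to treat $M/M'=\ell$. On $\ell$-new forms, both $\beta^*\beta$ and $\theta$ vanish. On the old part, use $\beta\beta^*=1+\ell+w_\ell T_\ell$, whose eigenvalues are non-zero by the Weil bound.

The cotangent space of the N\'eron model of $J$ over $\Z_p$ is the module of regular differentials on the semistable model of $X_0(Mp)$. Such a differential vanishes modulo $p$ exactly when its expansions at $\infty$ and at $w_p\infty$ do. On cotangent spaces, $\beta$ induces $(f,g)\mapsto f(q)+\ell g(q^\ell)$. If this vanishes modulo $p$, so does its image $g(q)+\ell f(q^\ell)$ under $w_\ell$. Then $f(q)\equiv\ell^2f(q^{\ell^2})$, so the expansions of $f$ and $g$ at $\infty$ vanish modulo $p$. The same applies to $w_pf$ and $w_pg$.

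So $\beta$ is surjective on the Lie algebras of the special fibers, and hence on their multiplicative parts. The Eisenstein summands of these parts are $\cT^\mult\otimes\overline\F_p$ and $\cT'^{\,\mult}\otimes\overline\F_p$.
\end{proof}

\subsection{The component group}\label{subsec:Phi}
We use the description of $J$ at $p$ in \cite{Gr}, \cite[Appendix]{Ma}, and \cite[\S\S2--3]{Ri}. Let $\mathscr S$ be the set of supersingular points of $X_0(M)$ over $\overline\F_p$, and put $e_x=\#\mathrm{Aut}(x)/2$. Then
\[
\sum_x1/e_x=\frac{p-1}{12}\prod_\ell(\ell+1).
\]
Let $\cX$ be the degree zero part of $\Z_p[\mathscr S]$, with the diagonal pairing of weights $e_x$. The $p$-part of the component group is $\Phi=\cX^\vee/\cX$. Its order is the $p$-part of $\prod e_x\cdot\sum1/e_x$, and $U_p$ acts on it through Frobenius.

The element $n_p$ acts on $\cT$ as the monodromy operator. This is the composite $\cT\twoheadrightarrow\cX\hookrightarrow\cX^\vee\hookrightarrow\cT^\mult$, with Eisenstein parts understood. The last map has torsion-free cokernel.

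Let $D$ be the $p$-primary part of the torsion point $(\infty)-(w_p\infty)\in J(\Q)$. All the points $wD$ with $w\in W$ have the same image $\bar D\in\Phi$. Up to sign, $\bar D$ is represented by $e_xx^\vee$ for any $x\in\mathscr S$.

\begin{lem}\label{lem:Phi}
\begin{enumerate}
\item The point $D$ is killed by $T_q-q-1$ and $U_p-1$. Its annihilator in $\cO$ is contained in $\frac1{24}\prod_\ell(\ell+w_\ell)\cO$.
\item If $p\le3$, $M>1$, and every $\ell$ is $1$ modulo $2p$, then $\Phi/\langle\bar D\rangle$ is the quotient of $\F_p[W/\langle w_M\rangle]$ by its invariant line. Otherwise $\Phi=\langle\bar D\rangle$.
\item The torsion subgroup of $\cT^\mult/n_p\cT$ is $\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The operator $T_q$ acts on cusps by $q+1$. Both degeneracy maps to level $M$ kill $D$, so $U_pD=-w_pD=D$. A function on $X_0(Mp)$ with cuspidal divisor is a constant times $\prod_{d\mid Mp}\eta(dz)^{r_d}$ with $r_d\in\Z$ \cite{Ta}. Its divisor is therefore
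\[
\tfrac1{24}\Big(\sum_dr_dw_d\Big)(1+pw_p)\prod_\ell(1+\ell w_\ell)\cdot(\infty).
\]
If $z\in\cO$ kills $D$, then $z(1-w_p)\cdot(\infty)$ has this form with $r_d\in\Z_p$. Compare the coefficients on the orbit $W\infty$.

(2) The quotient $\Phi/\langle\bar D\rangle$ is $\bigoplus_x\Z_p/e_x$ modulo the diagonal. It vanishes if $p\ge5$, or if $p\le3$ and $M=1$. Suppose $p\le3$ and $M>1$. There is a single supersingular curve $\mathsf E$, and $\mathrm{Aut}(\mathsf E)/\pm1$ is $A_4$ for $p=2$ and $S_3$ for $p=3$. We have $p^2\nmid e_x$, since for $p=2$ the quaternion group acts irreducibly on $\mathsf E[\ell]$.

Choose an automorphism $\zeta$ of order $2p$. The points with $p\mid e_x$ are the pairs $(\mathsf E,\mathsf E[\mathfrak a])$, where $\mathfrak a\subset\Z[\zeta]$ is an ideal of norm $M$. Such ideals exist exactly when every $\ell$ is $1$ modulo $2p$. The only identifications among these points come from the normalizer of $\langle\zeta\rangle$, which exchanges $\mathfrak a$ and $\bar{\mathfrak a}$. Since $w_\ell$ conjugates the factor of $\mathfrak a$ above $\ell$, the points form a torsor under $W/\langle w_M\rangle$.

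(3) It remains to see that $\Phi$ equals its Eisenstein part. For $\langle\bar D\rangle$ this is (1). At a point $x$ with $p\mid e_x$, only $\zeta$-stable subgroups contribute to $T_q$ modulo $p$. Their number is $q+1$ modulo $p$, and each has quotient $x$ because $\Z[\zeta]$ is a principal ideal domain. Likewise Frobenius, which is the quotient by the prime above $p$, fixes $x$.
\end{proof}

\section{The pseudodeformation ring}

In this section we write down equations for admissible representations. For $p\le3$, the reciprocity law gives a syzygy among them.

\subsection{Comparison with Cayley--Hamilton representations}
\begin{lem}\label{lem:compare}
For odd $p$, the factors of $R_N$ are the rings $R_N^\epsilon$ of \cite[\S3]{WWE}, with the determinant required to be unramified at each $\ell$ as in \cite{HWWE}.
\end{lem}
\begin{proof}
Since $\omega|_{I_p}\ne1$, the element $\alpha$ is a linear combination of traces. So both rings are quotients of the unrestricted pseudodeformation ring.

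An admissible representation is ordinary at $p$. It satisfies $n_\ell^2=0$, $n_\ell(\rho(\sigma_\ell)+w_\ell)=0$, and, by taking adjugates, $(\rho(\sigma_\ell)+\ell w_\ell)n_\ell=0$. These are the unramified-or-Steinberg identities.

Conversely, the universal Cayley--Hamilton representation of \cite{WWE} is a generalized matrix algebra, upper triangular on $G_p$. By \cite[\S1.3]{BC}, it embeds in the $2\times2$ matrices over a finitely generated graded ring whose degree zero part is $R_N^\epsilon$. The quotients by powers of the graded maximal ideal give admissible representations that separate the elements of $R_N^\epsilon$. This proves the lemma at level $Mp$.

By Kummer theory, an ordinary representation is finite-flat exactly when it kills $n_p$. Imposing this on the generalized matrix algebra divides its scalar ring by $\fn$.
\end{proof}

\subsection{Generators and relations}
Let $\Lambda$ and $\Lambda_p$ be the quotients of $\Z_p[[G]]$ and $\Z_p[[G_p]]$ acting faithfully on the finite modules with constituents among $\omega$ and $1$. We use the following standard facts, for $i\in\{0,\pm1\}$.
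\begin{enumerate}
\item[(G1)] $H^1(\Z[1/p],\F_p(i))$ injects into $H^1(I_p,\F_p(i))$. It has dimension $1$ for odd $p$ and dimension $2$ for $p=2$.
\item[(G2)] The map $H^1(G,\F_p(i))\to\bigoplus_\ell H^1(I_\ell,\F_p(i))^{G_\ell}$ is surjective, and the map $H^2(G,\F_p(i))\to\bigoplus_{v\mid M\infty}H^2(G_v,\F_p(i))$ is injective.
\end{enumerate}
For $p=2$ these follow from Kummer theory and the Brauer group. For odd $p$, class field theory and Herbrand's theorem for $B_2=1/6$ give (G1) and the vanishing of $H^2(\Z[1/p],\F_p(i))$. Then (G2) follows from the localization sequence.

We choose $\tau_1,\tau_2\in I_p$ independently of $M$. For $p=2$, we take $\kappa(\tau_1)=-1$ and $\kappa(\tau_2)=5$. For odd $p$, we take $\tau_1$ of pro-order prime to $p$ with $\omega(\tau_1)$ generating $\F_p^\times$, and $\tau_2$ in wild inertia such that no non-zero class in (G1) vanishes on it.

We also choose a Frobenius element $\sigma_p\in G_p$ with $\kappa(\sigma_p)=1$. For $p\le3$, we choose it so that a cocycle $G_p\to\F_p(i)$ is determined by its values on $\tau_1,\tau_2,\sigma_p$. This is possible by local Kummer theory and class field theory. These three elements then generate $\Lambda_p$.

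For $p=2$, let $\cF$ be the completed group algebra of the free pro-$2$ group on $\tau_1,\tau_2$ and the $\gamma_\ell$, and put $e_1=e_2=1$. For odd $p$, let $\cF$ be the completion of
\[
\Z_p\langle\tau_1,\tau_2,\gamma_\ell\rangle/\big((\tau_1-\kappa(\tau_1))(\tau_1-1)\big)
\]
at $(p,\tau_2-1,\gamma_\ell-1)$, and let $e_1,e_2$ be the idempotents on which $\tau_1$ is $\kappa(\tau_1)$ and $1$, respectively. Define $\cF_p$ in the same way, with the single generator $\sigma_p$ in place of the $\gamma_\ell$.

By (G1), a cocycle $G\to\F_p(i)$ is determined by its values on $\tau_1,\tau_2$ and the $\gamma_\ell$. So $\cF\to\Lambda$ is surjective. Let $\cI$ be its kernel. Choose lifts $\tilde\sigma_v\in\cF$ of $\sigma_v$ for $v\mid Mp$. For $p=2$, choose them in the free group, along with a lift $\tilde\sigma_\infty$ of complex conjugation. For $p\ge5$, the group $H^1(G_p,\F_p(-1))$ is a line, so $e_2\Lambda_pe_1$ lies in the closed ideal generated by $e_2\tau_2e_1$. In that case we choose $\tilde\sigma_p$ with $e_2\tilde\sigma_pe_1$ in the corresponding ideal of $\cF$.

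Put $r_\ell=\tilde\sigma_\ell\gamma_\ell-\gamma_\ell^\ell\tilde\sigma_\ell$. Put $r_\infty=\tilde\sigma_\infty^2-1$ if $p=2$, and $r_\infty=0$ otherwise.

\begin{prop}\label{prop:pres}
The $r_v$ for $v\mid M\infty$ generate the closed ideal $\cI$. If $p\le3$, there is an element $r_p\in e_2\ker(\cF_p\to\Lambda_p)e_1$, independent of $M$, such that
\begin{equation}\label{eq:recip}
r_p(\tau_1,\tau_2,\tilde\sigma_p)=\sum_{v\mid M\infty}e_2\lambda_v(r_v)e_1.
\end{equation}
Here each $\lambda_v\in\cF\hat\otimes\cF^{\mathrm{op}}$ is congruent to an element of $\Z_p^\times$ modulo the radical.
\end{prop}
\begin{proof}
Let $h$ be a continuous surjection from $\cI$ to a simple bimodule. Under conjugation, this bimodule is $\F_p(i)$ with $i\in\{0,\pm1\}$. Let $o(h)\in H^2(G,\F_p(i))$ be the obstruction to lifting $G\to\Lambda^\times$ to $(\cF/\ker h)^\times$.

Suppose $h$ kills the $r_v$. Then the chosen elements of $\cF$ define lifts on each $G_v$ for $v\mid M\infty$, so $o(h)=0$ by (G2). A global lift splits $\cF/\ker h\to\Lambda$, and so extends $h$ to a derivation $d$ of $\cF$. Comparing with the local lifts shows that $d(\gamma_\ell)$ is the value of a cocycle of $G_\ell$. By (G2) and (G1), some derivation of $\Lambda$ agrees with $d$ on the $\gamma_\ell$ and on $\tau_1,\tau_2$. Then $d$ kills $\cI$, a contradiction. Nakayama's lemma gives the first claim.

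Now let $p\le3$, and take the bimodule with trivial left action and right action $\omega$. Under conjugation it is $\F_p(-1)\cong\mu_p$. For $v\mid M\infty$, the local invariant of $o(h)$ is $h(r_v)$ times a fixed non-zero constant. The invariant at $p$ is a linear function of the pullback of $h$ to $\ker(\cF_p\to\Lambda_p)$. By Pontryagin duality, it is evaluation at some element $r_p$.

The invariants sum to zero for every $h$. So \eqref{eq:recip} holds with scalars $\lambda_v\in\Z_p^\times$ modulo $\mathfrak r\cI+\cI\mathfrak r$, where $\mathfrak r$ is the radical of $\cF$. By the first claim, the error can be absorbed into the $\lambda_v$.
\end{proof}

\begin{lem}\label{lem:24}
Let $p\le3$. Send $\tau_i$ to $\mathrm{diag}(\kappa(\tau_i),1)\in\GL_2(\Z_p)$.
\begin{enumerate}
\item We have $r_p(\tau_1,\tau_2,1+E_{21})=uE_{21}$ with $u\in24\Z_p^\times$.
\item Send $\gamma_\ell$ to $1+E_{21}$ and the other $\gamma_{\ell'}$ to $1$. Then $c(\tilde\sigma_p)\in\frac{\ell^2-1}{24}\Z_p^\times$.
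\end{enumerate}
\end{lem}
\begin{proof}
In the situation of (2), we have $c(r_\ell)=1-\ell^2$, and the other $r_v$ with $v\ne p$ vanish. So \eqref{eq:recip} gives $u\cdot c(\tilde\sigma_p)\in(\ell^2-1)\Z_p^\times$. As $u$ is independent of $M$, taking $\ell=5$ shows that $u\mid24$.

The module $\mu=(\Z_p/24)(-1)$ is isomorphic to $(\Z_p/24)(1)$. The local Euler characteristic formula gives $\#Z^1(G_p,\mu)=(\#\mu)^3$. Hence some cocycle takes the values $0,0,1$ on $\tau_1,\tau_2,\sigma_p$. This shows that $24\mid u$.
\end{proof}

\subsection{The universal representation}\label{subsec:univ}
Let $P$ be the coordinate ring of the smooth $\Z_p$-scheme of the following data:
\begin{itemize}
\item matrices $\tau_i=\sm{\kappa(\tau_i)}{b_i}01$ for $i=1,2$, and an upper triangular matrix $F_p$;
\item for each $\ell$, a matrix $F_\ell$, a traceless matrix $n_\ell=\sm{a_\ell}{*}{c_\ell}{-a_\ell}$, and a unit $w_\ell$.
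\end{itemize}
The group $B$ acts by conjugation. Let $\bar P$ be the quotient by the equations
\begin{equation}\label{eq:local}
\det n_\ell=0,\qquad n_\ell(F_\ell+w_\ell)=0,\qquad\det F_\ell=\ell w_\ell^2.
\end{equation}
Let $\fc\subset P$ be the ideal generated by the $2k$ lower left entries.

By Proposition \ref{prop:inv}, the ring $P^B$ is generated by $w_\ell^{\pm1}$, by $(F_p)_{22}$, and by traces and determinants of words in the matrices. Consider the $\F_p$-points at which $w_\ell=\pm1$ and $\tau_i$, $F_v$, $1+n_\ell$ are the values of $\omega\oplus1$ on $\tau_i$, $\sigma_v$, $\gamma_\ell$. Let $Q$ be the semilocal completion of $P^B$ at these points. Put $S=P\otimes_{P^B}Q$ and $\bar S=\bar P\otimes_{P^B}Q$.

By the Cayley--Hamilton identity, $P^B$ is finitely generated, and the matrices generate a $Q$-algebra $\cE\subset M_2(S)$ that is a finite module. An element of $\cE$ vanishing at the chosen points is topologically nilpotent, by the same identity. So there is a continuous homomorphism $\rho:\cF\to\cE$ with $\rho(\gamma_\ell)=1+n_\ell$. Put
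\[
E=\bigoplus_{v\mid Mp}M_2(\Z_p),\qquad s=(s_v)=(\rho(\tilde\sigma_v)-F_v)\in E\otimes S,\qquad\cA=\bar S/(s).
\]

For $p\le3$ we need two more pieces of notation. Telescoping each monomial of $r_p$ gives an operator $\partial\in\cE\otimes_Q\cE^{\mathrm{op}}$ with
\[
\rho(r_p)=r_p(\tau_1,\tau_2,F_p)+\partial(s_p).
\]
The first summand kills $L$, because $\tau_1,\tau_2,F_p$ act on $L$ through $\kappa$ times an unramified character.

For $p=3$ put $g=1$. For $p=2$ let $g$ be the invertible matrix $\rho(\lambda_\infty(\tilde\sigma_\infty))$. In the latter case $\det\rho(\tilde\sigma_\infty)=-1$ modulo the $\det n_\ell$, so $\rho(\lambda_\infty(r_\infty))\equiv\tr\rho(\tilde\sigma_\infty)\cdot g$. In both cases \eqref{eq:recip} yields
\begin{equation}\label{eq:syz}
c\big(g^{-1}\partial(s_p)\big)\equiv\sum_\ell c\big(g^{-1}\lambda_\ell(\rho(r_\ell))\big)\quad\text{modulo the }\det n_\ell.
\end{equation}

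\begin{prop}\label{prop:univ}
\begin{enumerate}
\item Over $\cA$ we have $w_\ell^2=1$, and $\rho$ factors through $\Lambda$. Homomorphisms from $\cA$ to finite local rings correspond to admissible representations. In particular, $Q$ surjects onto $R_{Mp}$.
\item There is a $B$-equivariant map $\lambda:E\otimes\bar S\to\bar S\tw1$ with $\lambda(s)=0$. It is surjective at every point of $\Spec\cA\setminus V(\fc)$ with finite residue field.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Over $\bar S$ we have $n_\ell^2=0$ and $(\bar F_\ell+w_\ell)n_\ell=0$. Multiplying by $F_\ell$ gives $F_\ell n_\ell=-\ell w_\ell n_\ell=\ell n_\ell F_\ell$. Hence
\[
\rho(r_\ell)=s_\ell n_\ell-\ell n_\ell s_\ell\quad\text{over }\bar S.
\]
So $\rho(r_\ell)=0$ over $\cA$. If $p=2$, then \eqref{eq:recip} shows that $\tr\rho(\tilde\sigma_\infty)\cdot g$ kills $L$. Thus the trace vanishes and $\rho(r_\infty)=0$. Therefore $\rho$ factors through $\Lambda$.

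By our choice of generators, $\rho|_{G_p}$ is upper triangular. Its lower right entry is trivial on $\tau_1,\tau_2$, hence unramified by local class field theory. The character $\kappa^{-1}\det\rho$ is trivial on $\tau_1,\tau_2$ and the $\gamma_\ell$, hence trivial. Now \eqref{eq:local} gives $w_\ell^2=1$. Conversely, an admissible representation satisfies all the equations.

(2) For $p\ge5$ we have $c(s_p)=0$, and we take $\lambda(x)=c(x_p)$. For $p\le3$ we take
\[
\lambda(x)=c\Big(g^{-1}\partial(x_p)-\sum_\ell g^{-1}\lambda_\ell(x_\ell n_\ell-\ell n_\ell x_\ell)\Big).
\]
Then $\lambda(s)=0$ by \eqref{eq:syz}. At a point as in the statement, some $c_\ell$ is non-zero. The representation there is reducible, with stable line $\ker n_\ell=\operatorname{im}n_\ell$. Let $x_\ell$ be a projection onto this line. Then $x_\ell n_\ell-\ell n_\ell x_\ell=n_\ell$, and $g^{-1}\lambda_\ell(n_\ell)$ is a non-zero multiple of $n_\ell$. So $\lambda\ne0$ at this point.
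\end{proof}

\section{Toward $R=\bT$: the cuspidal quotient}

\subsection{A self-dual complex}
On $\Spec\bar S\setminus V(\fc)$, the first basis vector generates $V$ under $\cE$. The group $B/\mu_2$, identified with the stabilizer of that vector in $\GL_2$, acts freely there. The quotient $Y$ classifies rank $2$ bundles with a cyclic vector and with endomorphisms satisfying our equations. It is closed in the Grassmannian of rank $2$ quotients of $\cE$, so it is projective over $Q$. Let $X\subset Y$ be the zero locus of $s$.

Since $\lambda(s)=0$, we can form the Koszul--Tate complex
\[
\bK=\bigoplus_{i,j\ge0}\textstyle\bigwedge^iE^\vee\otimes\bar S\tw{-j}.
\]
The term $(i,j)$ is in cohomological degree $-i-2j$. The differential is contraction with $s$ plus, for $j>0$, exterior product with $\lambda$. The subcomplex $\bK^0$ with $j=0$ is the Koszul complex of $s$, and $H^0(\bK)=\cA$. Put
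\[
\cR=H^0(Y,\bK),\qquad\cC=H^0(Y,\bK\tw1).
\]

For $M'\mid M$, let $Y'$, $X'$, $\bK'$, $\cR'$, $\cC'$ be obtained by setting $n_\ell=0$ for $\ell\mid M/M'$. Thus $X'$ is the scheme $X$ for $M'$, tensored with $\Z_p[W']$. We lift the element $\theta$ of \S\ref{subsec:old} to $\prod_{\ell\mid M/M'}\det(1+w_\ell^{-1}F_\ell)\in Q$.

Let $\mathbb D$ be Grothendieck duality over $Q$, normalized to agree with $\mathrm{RHom}_{\Z_p}(-,\Z_p)$ on modules finite over $\Z_p$.

\begin{prop}\label{prop:dual}
\begin{enumerate}
\item The complexes $\RG(Y,\bK)$ and $\RG(Y,\bK\tw1)$ are bounded and coherent, and $\mathbb D$ exchanges them.
\item They have no cohomology in positive degrees. The $Q$-module $\cR$ is generated by $1$, and $\cC$ is generated by the $c(x)$ with $x\in\cE$.
\item The same holds for $\bK'$. The dual of restriction $\RG(Y,\bK\tw1)\to\RG(Y',\bK'\tw1)$ is the map $\RG(Y',\bK')\to\RG(Y,\bK)$ given by multiplication by $\theta$.
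\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{lem:pf}, $\bar P$ is flat and Gorenstein over $\Z_p$ of relative dimension $4k+5$. Its canonical module is $\bar P\tw3$, the twist coming from the upper right entries of $\tau_1,\tau_2,F_p$. The determinant of the Lie algebra of $B/\mu_2$ is $\Z_p\tw{-1}$. So the dualizing complex of $Y$ is $\mathscr O_Y\tw2[4k+3]$.

The complex $\bK$ is exact away from $X$. By Proposition \ref{prop:univ}(2), $\lambda$ is surjective on a neighborhood of $X$. There $\bK$ is quasi-isomorphic to the Koszul complex of $s$, viewed as a section of $\ker\lambda$. This bundle has rank $4k+3$ and determinant $\mathscr O_Y\tw{-1}$. So $\bK$ is perfect on $Y$, and its Grothendieck dual is $\bK\tw1$. Now apply duality for the projective map $Y\to\Spec Q$.

(2) Let $T$ be the $(i,j)$ term of $\bK$ or of $\bK\tw1$. There is an exact sequence
\[
H^d(B,T)\to H^d(Y,T)\to H^{d+1}(B,\RG_\fc T).
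\]
By Proposition \ref{prop:inv}, the first term vanishes for $d>i/2+j$, and the last vanishes for $d\ge i+j$. So $H^d(Y,T)=0$ for $d\ge\max(1,i+2j)$. Hence there is no hypercohomology in positive degrees, and only the term $(0,0)$ contributes in degree $0$. The sections of that term come from $B$-invariants, which are described in Proposition \ref{prop:inv}(1).

(3) The proof of (2) applies with the relevant $n_\ell$ omitted. By Lemma \ref{lem:pf}, the dual of $\mathscr O_Y\to\mathscr O_{Y'}$ with respect to $\mathscr O_Y$ is $\theta:\mathscr O_{Y'}\to\mathscr O_Y$. Tensor this with the perfect complex $\bK$.
\end{proof}

\subsection{Comparison with the Weil pairing}
The representation $\cT[1/p]$ is a $\bT^0[1/p]$-point of $X$. Evaluation there gives a surjection $\cR\to\bT^0$. It also gives a map $\cC\to\Hom(\cT^\mult,\cT^\et)$, which sends $c(x)$ to the map induced by $x$. Both maps are integral by Proposition \ref{prop:dual}(2). For $\bv\in\cT^\mult$, define
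\[
\psi_\bv:\RG(Y,\bK\tw1)\to\cC\to\Hom(\bT^0,\Z_p),\qquad\psi_\bv(y)(t)=\langle t\bv,y\bv\rangle.
\]
Its dual is a $Q$-linear map $\bT^0\to\RG(Y,\bK)$. Let $\xi_\bv\in\cR$ be the image of $1$. We write $\xi_\bv(f)$ for its value at an eigenform $f$. The same definitions apply to the primed objects.

\begin{lem}\label{lem:xi}
If $f$ comes from level $M'p$, then $\xi_\bv(f)=\xi_{\beta\bv}(f)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:ihara}, $\langle t\beta\bv,y\beta\bv\rangle=\langle\theta t\bv,y\bv\rangle$. So restriction followed by $\psi_{\beta\bv}$ equals $\psi_\bv$ followed by the transpose of multiplication by $\theta$. Dualizing, Proposition \ref{prop:dual}(3) gives $\theta\xi_{\beta\bv}=\theta\xi_\bv$ in $\cR$. Evaluate at $f$ and cancel $\theta(f)\ne0$.
\end{proof}

Call $\bv$ \emph{cyclic} if $\cT^\mult=\bT^0\bv$ and $\cT=\bT^0[G]\bv$. Consider the condition
\begin{equation}\label{eq:F}
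X\text{ is proper over }\Z_p\text{, and }X[1/p]=\Spec\bT^0[1/p].
\end{equation}
It holds if the image of $Q$ in $\Gamma(X,\mathscr O_X)$ is $\bT^0$. Indeed, an absolutely irreducible trace determines the representation, and $L$ is then an eigenline of $\tau_1$. The following lemma applies to each local factor of $Q$ separately, and also to the primed objects.

\begin{lem}\label{lem:F}
Assume \eqref{eq:F}. Then $\cR=\bT^0$, and $\cC$ is $\Z_p$-free of the same rank. Moreover, $\xi_\bv$ is a unit if and only if $\bv$ is cyclic.
\end{lem}
\begin{proof}
The cohomology sheaves of $\bK$ are coherent sheaves on $X$. So the two complexes of Proposition \ref{prop:dual} are perfect over $\Z_p$ and are $\Z_p$-dual to each other. Neither has cohomology in positive degrees, so both are free modules in degree $0$. Since $\cR[1/p]=\bT^0[1/p]$, we get $\cR=\bT^0$.

Now $\xi_\bv$ is a unit exactly when $\psi_\bv$ is bijective. This map factors as
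\[
\cC\to\cT^\et=\Hom(\cT^\mult,\Z_p)\to\Hom(\bT^0,\Z_p),
\]
and these are free modules of equal rank. Both arrows are bijective exactly when $\bv$ is cyclic.
\end{proof}

\subsection{An auxiliary level}
\begin{lem}\label{lem:base}
Let $M=q$ be a prime with $q\equiv12p-1\pmod{12p^2}$. On the local factor where $w_q\equiv1$, the ring $\bT^0$ is non-zero, \eqref{eq:F} holds, and there is a cyclic vector.
\end{lem}
\begin{proof}
As $q\equiv-1\pmod{12}$, all the $e_x$ are $1$. So $\Phi=\langle\bar D\rangle$ has order $p$, and $w_q$ acts trivially on it. By Lemma \ref{lem:Phi}(3), we have $\bT^0\ne0$ and $n_p\cT\ne\cT^\mult$ on this factor.

On $X$ the entry $c_q$ is invertible, so we can normalize uniquely to $n_q=E_{21}$. Then $b_i=\tr(n_q\tau_i)$, and the first row of $\rho(\sigma_q)+w_q$ is zero. Thus $X=\Spec A$, where $(A,\m)$ is a quotient of $\Z_p[[b_1,b_2]]$.

In $A/(b_1,b_2)$ we have $w_q=-q$, so $q^2=1$. For $p\le3$ we also have $c(\rho(\tilde\sigma_p))=0$, and Lemma \ref{lem:24}(2) applies. In every case $(q^2-1)/24$ vanishes in this ring. It has $p$-adic valuation $1$, so $\m=(b_1,b_2)$.

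The upper right entry of $\rho$ therefore embeds the dual of $\m/\m^2$ into the space of cocycles $G\to\F_p(1)$ vanishing on $\gamma_q$ and $\sigma_q$. The cocycles vanishing on $\gamma_q$ are spanned by $(\kappa-1)/2$ and the Kummer cocycle of $p$. The first has valuation $0$ and does not vanish on $\sigma_q$. Hence $\m$ is generated by $\nu=\tr\rho(n_pn_q)$. As $A$ surjects onto $\bT^0\ne0$, it is a discrete valuation ring equal to $\bT^0$. This gives \eqref{eq:F}.

Let $\bv$ generate $\cT^\mult$. Then $n_pn_q\bv$ generates $\m\cT^\mult$, while $n_p\cT^\et\subset\m\cT^\mult$. So $n_q\bv$ generates $\cT^\et$, and $\bv$ is cyclic.
\end{proof}

\subsection{All levels}
\begin{thm}\label{thm:cusp}
For every $p$ and $M$, we have $\cR=\bT^0$, and there is a cyclic vector $\bv$. The map $\cC\to\cT^\et$, $y\mapsto y\bv$, is bijective.
\end{thm}
\begin{proof}
First suppose that $M$ is divisible by a prime $q$ as in Lemma \ref{lem:base}. Work on a local factor of $Q$ with $w_q\equiv1$, and take $M'=q$. This factor contains an eigenform $f$ from level $qp$. By Lemmas \ref{lem:base} and \ref{lem:ihara}, we can choose $\bv$ such that $\beta\bv$ is cyclic. By Lemmas \ref{lem:F} and \ref{lem:xi}, $\xi_\bv(f)$ is a unit. So $\xi_\bv$ generates the cyclic module $\cR$.

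By its definition, $\xi_\bv$ is killed by $\ker(Q\to\bT^0)$. Hence this ideal kills $\cR$, and so it kills $\mathscr O_X$. Thus \eqref{eq:F} holds, and $\bv$ is cyclic by Lemma \ref{lem:F}.

For general $M$, choose such a prime $q\nmid M$. The scheme $X$ for $M$ is the closed subscheme $n_q=0$, $w_q=1$ of the one for $Mq$. An eigenform unramified at $q$ is old at $q$, so \eqref{eq:F} holds for $M$. If $\bv$ is cyclic for $Mq$, then $\beta\bv$ is cyclic by Lemmas \ref{lem:xi} and \ref{lem:F}. Setting $w_q=1$ gives a cyclic vector for $M$. The remaining claims follow from Lemma \ref{lem:F}.
\end{proof}

\section{The case $p\mid N$}

Let $R$ be the image of $Q$ in $\cA$. It surjects onto $R_{Mp}$, and we will see that the two are equal.

\subsection{An ideal of minors}
Let $J=\ker(S\to\cA)$, and put $\cM=(J/J\fc)_1$. This is a module over $\cA^\red=(\cA/\fc)_0$, the quotient of $\cA$ over which $\rho$ is diagonal. Put
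\[
Z_\ell=n_\ell(\rho(\tilde\sigma_\ell)+w_\ell),\qquad f_\ell=c(Z_\ell),\qquad f_p=c(s_p),\qquad z_\ell=c(s_\ell).
\]
The module $\cM$ is generated by the $z_\ell$ and the $f_v$ for $v\mid Mp$. The ideal $\fc$ is generated by the regular sequence formed by the $c_\ell$ and the $z_\ell$.

Given $2k$ elements of $J_1$, express them in terms of this sequence and take the determinant of the coefficients. Its image in $\cA$ is independent of the expressions. Indeed, two choices of a row differ by Koszul syzygies, and a determinant with a Koszul row lies in the ideal generated by the other $2k-1$ elements. We obtain a linear map $\bigwedge^{2k}\cM\to\cA_0$. Let $\fd$ be its image.

\begin{prop}\label{prop:minors}
We have $\ker(R\to\bT^0)=\fd$. Also, $c(x)\mapsto c(x)$ gives a well-defined map $\cC\to\cA_1$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:inv}(3), $H^d_\fc(\bK)$ and $H^d_\fc(\bK^0)$ live in degrees $\le-d$, and $H^0_\fc(\bK/\bK^0)$ lives in negative degrees. An element of $\cA=H^0(\bK)$ that dies in the hypercohomology of $\Spec\bar S\setminus V(\fc)$ comes from $H^0_\fc(\bK)$. In degree $1$ it is therefore zero, which proves the second claim. In degree $0$ it lies in the image $\fd'$ of $H^0_\fc(\bK^0)_0$. By Theorem \ref{thm:cusp}, this gives $\ker(R\to\bT^0)\subset\fd'$.

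Conversely, Proposition \ref{prop:inv}(4) shows that $H^i(B,H^d_\fc(\bK^0))=0$ for $i+d>0$. So the edge map $H^0(B,\RG_\fc\bK^0)\to H^0_\fc(\bK^0)_0$ is surjective. By Proposition \ref{prop:inv}(1,2), $H^0(B,\bK^0)$ is a quotient of $Q$. Thus each element of $\fd'$ is the image of an element of $Q$ that dies in $\cR$.

It remains to show that $\fd'=\fd$. Replace $\bar S$ in $\bK^0$ by its resolution over $S$ from Lemma \ref{lem:pf}. The resulting complex contains the Koszul complex on the $2k+1$ equations of degree $1$. In the quotient, basis elements in cohomological degree $-i$ have degree less than $i$. So the quotient does not contribute to $(H^0_\fc)_0$.

Hence $\fd'$ is generated by the images of the classes $\Omega/\prod c_\ell z_\ell$, where $\Omega$ is the exterior product of the basis elements for $2k$ of the equations. The coefficient matrix defines a map from the Koszul complex on these equations to the Koszul complex on the $c_\ell,z_\ell$. The dual map is the identity in top degree and the determinant in degree $0$. So the class in question maps to that determinant, up to sign.
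\end{proof}

\subsection{The upper bound}
Write $f_v=\sum_\ell m_{v\ell}c_\ell$. Let $t_v\in\cA_0$ be the maximal minor of $(m_{v\ell})$ omitting row $v$, with signs chosen so that
\begin{equation}\label{eq:cramer}
\sum_vm_{v\ell}t_v=0\quad\text{for each }\ell.
\end{equation}
The $t_v$ generate $\fd$ over $\cA^\red$. Put $\delta_\ell=a_\ell t_\ell$.

The ring $\cA^\red$ is generated over $\cO$ by the $a_\ell$. Its quotient by them is $\cO$, with $\rho=\kappa\oplus1$. The equations \eqref{eq:local} give
\begin{equation}\label{eq:red}
a_\ell^2=0,\qquad a_\ell(\rho(\sigma_\ell)_{ii}+w_\ell)=0\quad(i=1,2)\qquad\text{in }\cA^\red.
\end{equation}

\begin{lem}\label{lem:rel}
In $\cM$ we have $a_\ell f_\ell=0$. If $p\ge5$, then $f_p=0$. If $p\le3$, there is a relation $\sum_vu_vf_v=0$ whose coefficients have images
\[
u_p\mapsto24\varepsilon_p,\qquad u_\ell\mapsto\varepsilon_\ell(w_\ell-\ell)
\]
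in $\cO$, with $\varepsilon_v\in\Z_p^\times$.
\end{lem}
\begin{proof}
If $Z$ is one of the matrices $Z_\ell$, $\bar Z_\ell$, $s_p$, $\rho(r_\ell)$, and $x,y\in\cE$, then $c(xZy)=x_{22}y_{11}c(Z)$ in $\cM$. The first claim follows because $n_\ell Z_\ell$ is divisible by $\det n_\ell$. The second holds by the choice of $\tilde\sigma_p$.

Put $\sigma=\rho(\tilde\sigma_\ell)$. Then $\sigma\bar Z_\ell=-(\det\sigma+w_\ell\sigma)n_\ell$. So modulo $J_0\cE$ we have
\[
\rho(r_\ell)\equiv\sigma n_\ell-\ell n_\ell\sigma\equiv-w_\ell\sigma\bar Z_\ell-\ell Z_\ell.
\]
Hence $c(\rho(r_\ell))=(w_\ell\sigma_{22}-\ell)f_\ell$ in $\cM$. Substitute this in \eqref{eq:syz}, and use Lemma \ref{lem:24}(1) for the coefficient of $f_p$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\ker(R\to\bT_{Mp})=\sum_\ell\Z_p\delta_\ell$. The element $\delta_\ell$ is killed by $24$, by $\ell-1$, by $w_\ell+1$, and by $w_{\ell'}-\ell'$ for $\ell'\ne\ell$. The image of $\fd$ in $\cO$ is
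\[
\bar\fd=\cO\cap\tfrac1{24}\prod_\ell(\ell+w_\ell)\cO.
\]
\end{prop}
\begin{proof}
In $\cO$ we have $m_{\ell\ell}=\ell+w_\ell$, and $m_{\ell'\ell}=0$ for $\ell'\ne\ell$. So $t_p$ maps to $\pm\Pi$, where $\Pi=\prod(\ell+w_\ell)$ is not a zero divisor. By Lemma \ref{lem:rel}, $a_\ell t_v=0$ for $v\ne\ell$. If $p\ge5$, then all $t_\ell$ vanish, and $\fd=\cO t_p$ injects into $\cO$. This proves the proposition in that case.

Let $p\le3$. The relation in Lemma \ref{lem:rel} gives
\begin{equation}\label{eq:koszul}
u_vt_{v'}=u_{v'}t_v.
\end{equation}
All the $a_{\ell'}$ kill $\delta_\ell$. By \eqref{eq:red}, so do $\ell+w_\ell$ and $1+w_\ell$. Multiplying \eqref{eq:koszul} by $a_\ell$ gives $u_v\delta_\ell=0$ for $v\ne\ell$. This proves the claims about annihilators. It also shows that $\sum\Z_p\delta_\ell$ is a submodule of $\fd$, and that the quotient is an $\cO$-module generated by the $t_v$.

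View $u_p=24\varepsilon_p$ and $u_\ell=\varepsilon_\ell(w_\ell-\ell)$ in the polynomial ring $\Z_p[w_\ell:\ell\mid M]$. They form a regular sequence, so the relations \eqref{eq:koszul} present the ideal $(u_v)$. The identity $\sum_vu_vm_{v\ell}=0$ in $\cO$ says that $m_{p\ell}$ is the scalar $\varepsilon_\ell(\ell^2-1)/u_p$. In the polynomial ring, therefore,
\[
\sum_vm_{v\ell}u_v=\varepsilon_\ell(w_\ell^2-1).
\]
So \eqref{eq:cramer} and \eqref{eq:koszul} together present the ideal $\mathfrak u=(24,\,w_\ell-\ell)$ of $\cO$. We obtain maps
\[
\mathfrak u\twoheadrightarrow\fd\Big/\sum\Z_p\delta_\ell\to\cO.
\]
Their composite is multiplication by $\pm\Pi/u_p$, which is injective. So $\ker(\fd\to\cO)=\sum\Z_p\delta_\ell$, and Proposition \ref{prop:minors} gives the first claim.

Finally, $\bar\fd=\frac1{24}\Pi\mathfrak u$. The ideal $\mathfrak u$ is the annihilator of $\Pi$ in $\cO/24$, because $w_\ell\Pi\equiv\ell\Pi$ and one coefficient of $\Pi$ is $1$. This gives the last claim.
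\end{proof}

In particular $R$ is finite over $\Z_p$.

\subsection{One prime}\label{subsec:one}
Let $M=\ell$ and $p\le3$, and drop the subscript $\ell$. Then $\delta=\pm am$, where $f_p=mc$.

\begin{lem}\label{lem:diag}
If $\ell\equiv1\pmod{2p}$, the image of $\delta$ in $R_\ell$ has order at least $\#\Z_p/12$.
\end{lem}
\begin{proof}
Let $\chi$ be the character of conductor $\ell$ with values in $\Z_p[a]/(a^2,(\ell-1)a)$ and $\chi(\gamma)=1+a$. With $w=-1$, the finite quotients of $\kappa\chi\oplus\chi^{-1}$ are admissible and have $\nu=0$. By Lemma \ref{lem:24}(2), $\delta$ maps to a unit multiple of $\frac{\ell-1}{12}a$.
\end{proof}

\begin{lem}\label{lem:eight}
If $p=2$, the image of $\delta$ in $R_{2\ell}$ has order $\gcd(8,\ell-1)$.
\end{lem}
\begin{proof}
Let $\cB=\Z_2[[w-1,b_1,b_2,a,b,c]]/(a^2+bc)$. It carries a representation $\rho$ of $\cF$ with $n=\sm abc{-a}$. Its degree zero part is $\cB_0=\Z_2[[w-1,a,x_1,x_2]]$, where $x_i=b_ic$. Put $\fb=(x_1,x_2,a^2)$, and define $m,t,h\in\cB_0$ by
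\[
f_p=mc,\qquad c(Z)=tc,\qquad h=\tr Z.
\]
Since $nZ=0$, we have $Z_{11}=at$ and $cZ_{12}=aZ_{22}$. Let $\mathcal J\subset\cB$ be generated by $f_p$, by $w^2-1$, and by the entries of $Z$. The finite quotients of $\cB/\mathcal J$ carry admissible representations, and
\[
\mathcal J_0\subset(t,h,w^2-1)+m\fb.
\]

Specializing to $c=1$, $b_i=x_i$, $b=-a^2$ gives a representation $\rho'$ over $\cB_0$. Modulo $(t,h)$ it has $Z=0$. As $\det\rho'(\tilde\sigma_\ell)=\ell$, this gives $\rho'(r_\ell)\equiv\ell(w-w^{-1})n$. Apply \eqref{eq:syz} with $s_p=mE_{21}$. Since $c(g^{-1}\lambda_\ell(n))$ is a unit, $w^2-1$ is a unit multiple of $u'm$ modulo $(t,h)$, where $u'=c(g^{-1}\partial(E_{21}))$. The series $u'$ does not involve $w$. Its constant term is in $8\Z_2^\times$ by Lemma \ref{lem:24}(1). Thus
\[
\mathcal J_0\subset(t,h)+m(u',\fb).
\]

It follows also that $\rho'$ is admissible over the finite quotients of $\cB_0/(t,h,m)$. That ring is topologically generated by $a$, $w$, and the traces
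\[
y_i=\tr(n\tau_i)=x_i+(\kappa(\tau_i)-1)a.
\]
So it is a quotient of $R[[a]]$, and has dimension at most $2$. Since $\cB_0$ is regular of dimension $5$, the element $m$ is not a zero divisor modulo $(t,h)$.

If $j\in\Z$ kills $\delta$ in $R_{2\ell}$, then $jam\in\mathcal J_0$. Cancelling $m$ gives $ja\in(t,h,u',\fb)$. The equation $t=0$ eliminates $w$, and $h\equiv(\ell-1)a$ modulo $\fb$. So $ja$ vanishes in $\Z_2[a]/(a^2,(\ell-1)a,u')$. This forces $j\in(8,\ell-1)$. The reverse bound is Proposition \ref{prop:upper}.
\end{proof}

\subsection{The general case}\label{subsec:general}
\begin{thm}\label{thm:ord}
We have $R=R_{Mp}$ and $\fk_{Mp}=\bigoplus_\ell\Z_p\delta_\ell$, with $\Z_p\delta_\ell\cong\Z_p/(24,\ell-1)$. On this summand $w_\ell=-1$, and $w_{\ell'}=\ell'$ for $\ell'\ne\ell$.
\end{thm}
\begin{proof}
Fix $\ell$ and take $M'=\ell$. Setting $n_{\ell'}=0$ for $\ell'\ne\ell$ gives a map $R_{Mp}\to R_{\ell p}[W']$ that kills these $\delta_{\ell'}$. We have
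\[
f_{\ell'}=c_{\ell'}(\rho(\tilde\sigma_{\ell'})_{11}+w_{\ell'})-a_{\ell'}c(\rho(\tilde\sigma_{\ell'})),
\]
so row $\ell'$ of $(m_{v\ell})$ becomes diagonal. Therefore
\begin{equation}\label{eq:res}
\delta_\ell\mapsto\pm\delta\prod_{\ell'\ne\ell}(\ell'+w_{\ell'}),
\end{equation}
where $\delta$ is the element of \S\ref{subsec:one}. Taking the coefficient of $\prod w_{\ell'}$ gives a linear map $R_{Mp}\to R_{\ell p}$ that sends $\delta_\ell$ to $\pm\delta$ and the other $\delta_{\ell'}$ to $0$. The theorem now follows from Proposition \ref{prop:upper} and Lemmas \ref{lem:diag} and \ref{lem:eight}.
\end{proof}

\section{The case $p\nmid N$}

Now $N=M$, and $R_M=R/\fn$. Fix a cyclic vector $\bv$.

\subsection{The contribution of elliptic points}
\begin{prop}\label{prop:elliptic}
There is an exact sequence of $\cO$-modules
\[
0\to\fk_{Mp}/(\fk_{Mp}\cap\fn)\to\fk_M\to\Hom(\Phi/\langle\bar D\rangle,\Q_p/\Z_p)\to0.
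\]
The last term is $(\Z/p)^e$, with $e$ as in Theorem \ref{thm:main}.
\end{prop}
\begin{proof}
Since $\tr(n_px)\bv=n_px\bv$, the vector $\bv$ identifies $\bT^0/\fn$ with $\cT^\mult/n_p\cT$. The torsion-free quotient of this ring is $\bT^0_M$. Its torsion is $\Phi$, by Lemma \ref{lem:Phi}(3).

Let $I=\ker(R\to\cO)$, which contains $\fn$. An element of $R$ dies in $\bT_M$ exactly when it lies in $I$ and maps into $\Phi$. This gives the exact sequence, with $\ker(\Phi\to\cT^\mult/I\cT^\mult)$ as its last term.

The pairing gives a surjection $\cT\to\Hom(\cO D,\mu_{p^\infty})$. On the target, $G$ acts by $\kappa$ and $I$ acts by zero. As $\bv$ is cyclic, we get a surjection
\[
\cO/\bar\fd\cong\cT^\mult/I\cT^\mult\to\Hom(\cO D,\mu_{p^\infty}).
\]
By Lemma \ref{lem:Phi}(1) and Proposition \ref{prop:upper}, the annihilator of $D$ is contained in $\bar\fd$. So this surjection is bijective.

The Weil pairing of the toric part $\cX^\vee$ with a rational torsion point is the monodromy pairing with the image of that point in $\Phi$ \cite{Gr}. So $\Phi\to\cT^\mult/I\cT^\mult$ is dual to the specialization map $\cO D\to\Phi$, whose image is $\langle\bar D\rangle$. This identifies the last term, and Lemma \ref{lem:Phi}(2) computes it.
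\end{proof}

\subsection{From $24$ to $12$}
\begin{prop}\label{prop:twelve}
We have $\fk_{Mp}\cap\fn=12\,\fk_{Mp}$.
\end{prop}
\begin{proof}
We may assume $p\le3$. By Theorem \ref{thm:cusp} and Proposition \ref{prop:minors}, multiplication by $\nu$ is a surjection $\cT^\et\cong\cC\to\fn$. It sends
\[
\cT^\old=\ker(n_p:\cT^\et\to\cT^\mult)
\]
onto $\fk_{Mp}\cap\fn$.

\emph{Step 1: the inclusion $\subset$.} The linear maps $R_{Mp}\to R_{\ell p}$ of \S\ref{subsec:general} preserve $\fn$, so we may take $M=\ell$. If $\ell\equiv1\pmod{2p}$, use Lemma \ref{lem:diag}. Otherwise, if $p=3$, then $\delta=0$. If $p=2$ and $\ell\equiv3\pmod4$, then $\bT^0_\ell=0$, because Eisenstein primes of level $\ell$ divide the numerator of $(\ell-1)/12$ \cite[II.9.7]{Ma}. So $\cT^\old=0$.

It remains to show that $4\delta_\ell\in\fn$ when $p=2$ and $\ell\equiv1\pmod8$.

\emph{Step 2: the case $M=\ell$.} Use the notation of Lemma \ref{lem:eight}. Lift $n_p$ to $\cF$ and put $\nu_0=\tr(\rho(n_p)n)$. Conjugating $n$ to $E_{21}$ after inverting $c$ shows that $m$, $h$, and $\nu_0$ lie in $\Z_2[[y_1,y_2]]$. The scheme $X$ is affine, so Theorem \ref{thm:cusp} gives
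\[
\bT^0=\cB_0/(a,t,h,m)=\Z_2[[y_1,y_2]]/(h,m).
\]
The series $h$ and $\nu_0$ have no constant term, and $m(0)\in\frac{\ell-1}4\Z_2^\times$. The linear term of $\nu_0$ is non-zero modulo $2$, because the Kummer class of $2$ has valuation $1$. So $\Z_2[[y_1,y_2]]/(\nu_0)$ is a power series ring in one variable.

Exactly one $e_x$ is even, so the formula in \S\ref{subsec:Phi} gives $\Phi=0$. Hence $\bT^0/(\nu_0)=\bT^0/\fn$ is torsion-free and equals $\bT^0_\ell$. The ideal $(h,m)$ of the one-variable ring is therefore principal. Comparing constant terms, $m$ generates it. So
\[
h=h_1m+h_2\nu_0,\qquad h_1,h_2\in\Z_2[[y_1,y_2]],\quad h_1(0)=0.
\]
Modulo $\fb$ we have $\nu_0\equiv0$ and $h\equiv(\ell-1)a$. So $h_1$ is a unit multiple of $4a$ modulo $\fb$. In $R$ we have $h=0$, and $h_1$ acts on $m\in\fd$ through $\cA^\red$. Thus $4\delta\in\fn$.

\emph{Step 3: general $M$.} For each $\ell\equiv1\pmod8$, Step 2 gives a non-zero Hecke-linear map $\varphi_\ell:\cT_\ell^\old\to\Z\cdot4\delta=\F_2$. The source is the $\Z_2$-dual of the monogenic algebra $\bT^0_\ell$, so it is a cyclic module. Hence $\varphi_\ell$ is the only such map.

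Let $x\in\cT^\old$. By Step 1, $\nu x=\sum j_\ell\cdot4\delta_\ell$ with $j_\ell\in\F_2$. Take $M'=\ell$. By \eqref{eq:res}, the image of $\nu x$ in $\F_2[W']\cdot4\delta$ is $j_\ell\sum_w[w]$. It is also $\sum_w\varphi_\ell(\pi_*wx)[w]$, up to a unit that accounts for the choice of cyclic vectors. Units fix $\sum_w[w]$, so $j_\ell=\varphi_\ell(\pi_*x)$. We must show that the maps $\varphi_\ell\circ\pi_*$ are linearly independent.

The module $\cT^\old$ is the Eisenstein part of the \'etale Tate module of the special fiber of $J_0(2M)$. The abelian part of that fiber is $J_0(M)^2$. By the congruence relation, $U_2$ acts on it by a triangular matrix with Frobenius and Verschiebung on the diagonal. So $\cT^\old$ is the Eisenstein part of the Tate module of $J_0(M)(\overline\F_2)$, compatibly with $\pi_*$.

Thus $\varphi_\ell$ is the unique non-zero class in $H^1(X_0(\ell)_{\overline\F_2},\F_2)$ killed by the Eisenstein ideal. The double subcover of $X_1(\ell)\to X_0(\ell)$ is \'etale and gives such a class \cite[II.2.3, II.11.7]{Ma}. The pullbacks of these classes to $X_0(M)$ are linearly independent, because $X_1(M)_{\overline\F_2}$ is connected.
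\end{proof}

Together with Theorem \ref{thm:ord}, this completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Algebra}

\subsection{The local equations}
\begin{lem}\label{lem:pf}
Fix $\ell$. Let $H$ be the coordinate ring over $\Z_p$ of the triples $(n_\ell,F_\ell,w_\ell)$, and let $\bar H$ be its quotient by \eqref{eq:local}.
\begin{enumerate}
\item The ring $\bar H$ is flat and Gorenstein of relative dimension $4$. It is resolved by the tensor product of an $\SL_2$-equivariant complex
\[
H\to H\otimes(M_2\oplus\Z_p)\to H\otimes(M_2\oplus\Z_p)\to H
\]
with the Koszul complex of $\det F_\ell-\ell w_\ell^2$.
\item Applying $\mathrm{RHom}_{\bar H}(-,\bar H)$ to $\bar H\to\bar H/(n_\ell)$ gives the map $\bar H/(n_\ell)\to\bar H$ of multiplication by $\det(1+w_\ell^{-1}F_\ell)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $n=n_\ell$ and $x=1+w_\ell^{-1}F_\ell$. The equations become $\det n=0$, $nx=0$, and $\det(x-1)=\ell$, with $w_\ell$ a free variable. Let $H'$ be the quotient of the polynomial ring on the seven entries of $n$ and $x$ by $\det n$ and the entries of $nx$.

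Consider the invariant alternating form on $M_2\oplus\Z_p$ given by
\[
\big((y,r),(y',r')\big)\mapsto\tr(\bar yny')+r\tr(\bar xy')-r'\tr(\bar xy).
\]
Its kernel contains $(nx,-\det n)$, and its restriction to $M_2$ has Pfaffian $\pm\det n$. So the five equations of $H'$ are its $4\times4$ Pfaffians. Over any field, their zero set has two components: $n=0$, and the closure of the locus where $n\ne0$ and $\operatorname{im}x\subset\ker n$. Both have codimension $3$. By Buchsbaum--Eisenbud \cite{BE}, the Pfaffian complex is then a resolution in every fiber, and $H'$ is flat and Gorenstein. The function $\det(x-1)-\ell$ is non-constant on both components. This proves (1).

In the standard grading, the last term of the Pfaffian complex is generated in degree $5$. So the canonical module of $H'$ is generated in degree $2$. That of $H'/(n)=\Z_p[x]$ is generated in degree $4$. Thus $\mathrm{RHom}_{H'}(H'/(n),H')$ is free of rank one over $H'/(n)$, generated in degree $2$. The element $\det x$ has degree $2$, is non-zero modulo $p$, and kills $n$. So it is a generator. Reducing modulo $\det(x-1)-\ell$ gives (2).
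\end{proof}

\subsection{Cohomology of the Borel subgroup}
Call an $\SL_2$-module over $\Z_p$ \emph{good} if it has an exhaustive filtration whose quotients are symmetric powers of $V$. We use the following facts from \cite[II.4, II.B]{Ja}. Tensor products of good modules are good, and good modules have no higher cohomology. The modules $M_2$ and $\Z_p[M_2]$ are good under conjugation. We also use Donkin's theorem \cite{Do} that the invariants of several matrices are generated over $\Z$ by coefficients of characteristic polynomials of words.

\begin{prop}\label{prop:inv}
Use the notation of \S\ref{subsec:univ}, and put $T=\bar P\otimes\bigwedge^iE^\vee\tw{-j}$ with $j\in\Z$.
\begin{enumerate}
\item The ring $P^B$ is generated by $w_\ell^{\pm1}$, by $(F_p)_{22}$, and by traces and determinants of words. The $P^B$-module $P\tw1^B$ is generated by lower left entries of words. These surject onto $\bar P^B$ and $\bar P\tw1^B$.
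\item $H^d(B,T)=0$ for $d>i/2+\max(j,0)$.
\item $H^d_\fc(T)$ lives in degrees $\le i+j-d$.
\item If a $B$-module $C$ lives in degrees $\le h$, then $H^d(B,C)=0$ for $d>h$. If $h=0$, then $C^B=C_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first claim that, for $C$ good and $j\in\frac12\Z$,
\begin{equation}\label{eq:kempf}
H^d(B,C\tw{-j})=0\quad\text{for }d>\max(j,0).
\end{equation}
For $j\le\frac12$ this follows by inducing to $\SL_2$ and using the cohomology of line bundles on $\mathbb P^1$. For larger $j$, embed $C\tw{-j}$ in $C\otimes M_2\tw{1-j}$. The quotient is filtered by copies of $C\tw{1-j}$ and $C\tw{2-j}$, so induction applies.

The coordinate ring of $(\tau_1,\tau_2,F_p)$ is filtered by modules $\Z_p\tw r$ with $r\ge0$. The conditions $\tr n_\ell=0$ form a regular sequence of invariants. Together with Lemma \ref{lem:pf}, this shows that \eqref{eq:kempf} also holds for $P\otimes C$ and $\bar P\otimes C$. The same resolutions give the surjectivity in (1).

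For the rest of (1), note that $\tau_1-1$, $\tau_2-1$, and $F_p-(F_p)_{22}$ have zero second row. Apart from the scalar variables and invariant trace conditions, $P$ is the quotient of $\Z_p[M_2^{2k+3}]$ by these three rows. The $r$th term of its Koszul resolution is a good module twisted by $\tw{-r/2}$. By \eqref{eq:kempf}, neither this term nor its twist by $\tw1$ has cohomology in degree $r$, for $r\ge1$. So it suffices to treat $\Z_p[M_2^{2k+3}]$.

Its $B$-invariants are its $\SL_2$-invariants, and Donkin's theorem applies. The kernel of $c:M_2\to\Z_p\tw1$ is $\Z_p\oplus V\tw{-\frac12}$. So by \eqref{eq:kempf}, every invariant of the twist by $\tw1$ is $c(x)$ for an equivariant polynomial map $x:M_2^{2k+3}\to M_2$. Applying Donkin's theorem to $\tr(xy)$, with $y$ a new matrix, shows that $x$ is a combination of words with invariant coefficients.

(2) The module $\bigwedge^iE^\vee$ is a sum of tensor products of modules $\bigwedge^rM_2$. A factor with $r\le1$ is good. There are at most $i/2$ other factors, and each is filtered by modules $\Z_p\tw{r'}$ with $r'\ge-1$. Now apply \eqref{eq:kempf}.

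(3) The only local cohomology of $P$ is $H^{2k}_\fc(P)$, and it lives in degrees $\le-2k$. The $r$th term of the resolution of $\bar P$ from Lemma \ref{lem:pf} has generators of degree $\le r$. So $H^d_\fc(\bar P)$ lives in degrees $\le-d$. Finally, $\bigwedge^iE^\vee\tw{-j}$ lives in degrees $\le i+j$.

(4) The cohomology of $B$ is the degree zero part of the cohomology of its unipotent radical. The coordinate on that radical has degree $-1$. So its normalized $d$-cochains with values in $C$ live in degrees $\le h-d$.
\end{proof}

\end{document}
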